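# A short proof of the one-pass lower bound for well-parenthesized expressions

Claude

*Autonomous unpublished manuscript*

## Abstract

Magniez, Mathieu and Nayak showed that a one-pass randomized streaming algorithm with error $O(1/(N\log N))$ needs space $\Omega(\sqrt{N\log N})$ to recognize $\mathrm{Dyck}(2)$ on words of length $N$. They derived this from their main theorem, a lower bound on the message size for the communication problem $\mathrm{Ascension}$.

We give an elementary proof of that theorem. It consists of a three-line lemma on guessing random symbols, applied twice, together with a resampling step and a union bound. It uses no entropy, no information cost and no direct sum theorem.

A small change to the argument gives the same bounds for constant error.

## 1 Introduction

A streaming algorithm reads its input from left to right and remembers little of it. Checking that parentheses match is a natural test for this model, because the obvious method keeps a stack as large as the input. The problem is already difficult for $\mathrm{Dyck}(2)$, the language of well-parenthesized words with two types of parenthesis.

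Magniez, Mathieu and Nayak [7] showed that one pass and space $\tilde O(\sqrt N)$ suffice on words of length $N$. The conference version of their paper achieves $O(\sqrt{N\log N})$. For the lower bound they introduced $\mathrm{Ascension}(m)$, a communication problem with $2m$ players and $n$-bit strings. Their main result [7, Theorem 4] states that a one-pass public-coin protocol for $\mathrm{Ascension}(n/\log n)$ with error $1/(42n^2)$ needs messages of $\Omega(n)$ bits. The space bound $\Omega(\sqrt{N\log N})$ for small error follows [7, Corollary 1].

Their proof has three parts. A direct sum theorem for information cost reduces the question to a two-player problem with a mixture of public and private coins. An averaging argument makes one of the two players deterministic. Finally, the two-player problem is analyzed by discarding bad inputs, counting branching nodes in a tree of strings, and applying Fano's inequality.

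Later work kept the direct sum and extended the two-player analysis to many rounds. Jain and Nayak [5] and Chakrabarti, Cormode, Kondapally and McGregor [2] obtained in this way a bound of $\Omega(\sqrt N/T)$ for $T$ passes in the same direction. For one pass this is smaller than the bound of [7] by a factor of $\sqrt{\log N}$, as noted in [5]. Chakrabarti and Kondapally [3] showed that, in the two-player problem, one player reveals $\Omega(b)$ bits or the other reveals $n/2^{O(b)}$ bits. At $b=\Theta(\log n)$, the value needed here, the second quantity is polynomially smaller than $n$. These trade-offs therefore do not directly yield the theorem of [7], and the original proof is the simplest one we know of.

We prove the theorem with explicit constants (**Theorem 1**) and deduce the space bound (**Corollary 1**). The proof works directly with the $2m$-player protocol. Each pair of players has a string and an index, and we show that a single message allows the indices to be guessed. To test a candidate index $k$, we replace the string by a *decoy*: a random string with the same first $k-1$ bits that causes its owner to send the same message. A decoy is itself uniformly distributed, so the error guarantee of the protocol applies to it as it stands. This is why no coins have to be fixed and no inputs discarded.

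Several ingredients are not ours. From [7] we take the problem, the input distribution, and the idea of identifying an index as the last position at which an altered string causes rejection (Proposition 2 there). **Lemma 1** is a form of the standard one-way bound for serial encoding, or Augmented Index [1, 8, 6]; we prove it by the usual exponential moment method. Resampling an input conditioned on a message is a familiar device, and the bias of a bit given its prefix and the transcript also plays a central role in [2]. Our contribution is the observation that these pieces suffice, with nothing in between.

Replacing the union bound by a maximal inequality removes the need for small error (**Theorem 2**). Hence the one-pass space complexity of $\mathrm{Dyck}(2)$ is $\Theta(\sqrt{N\log N})$ for constant error as well (**Corollary 2**). The best earlier lower bound we know of for constant error is $\Omega(\sqrt N)$ [5]. This extension is not needed for Theorem 1.

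## 2 Definitions and preliminaries

Logarithms are to base 2. We write $[n]=\{1,\dots,n\}$, and $x[1,k]$ for the first $k$ letters of $x$.

**Definition 1** (Dyck). *A word over $\{a,b,\bar a,\bar b\}$ belongs to $\mathrm{Dyck}(2)$ if it passes the following check. Each $a$ or $b$ is pushed on a stack, each $\bar a$ must pop an $a$, each $\bar b$ must pop a $b$, and the stack must end empty.*

**Definition 2** (Streaming algorithm). *A one-pass algorithm with space $s$ reads a word of known length from left to right and keeps $s$ bits between consecutive letters. It has error $\delta$ if, on every word, its answer is wrong with probability at most $\delta$.*

Our only tool says that a short hint does not help much in guessing random symbols one after another.

**Lemma 1** (Guessing). *Let $Z=(Z_1,\dots,Z_t)$ be uniform in $\Sigma^t$, where $|\Sigma|=r\ge2$. Let $V$ be independent of $Z$, and let $W$ be any random variable with values in $\{0,1\}^s$. Suppose each $Z_j$ is guessed as $g_j(W,V,Z_1,\dots,Z_{j-1})\in\Sigma$. Then the expected fraction $p$ of correct guesses satisfies*
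$$p\log r\ \le\ \frac st+\log\Big(2-\frac1r\Big).$$

*Proof.* Let $S_w$ be the number of correct guesses when $W$ is replaced by a fixed string $w$. Each of these guesses is correct with probability $1/r$, given $V$ and the earlier symbols, so $\mathbb E\,r^{S_w}=(2-1/r)^t$. By convexity,
$$r^{pt}\ \le\ \mathbb E\,r^{S_W}\ \le\ \sum_w\mathbb E\,r^{S_w}\ =\ 2^s(2-1/r)^t .$$
Take logarithms and divide by $t$. $\square$

## 3 Lower bounds

We first recall the communication problem of [7]. Throughout, $n\ge2$ and $m\ge1$.

**Definition 3** (Ascension). *In $\mathrm{Ascension}(m)$, for each $i\in[m]$, player $A_i$ holds $x_i\in\{0,1\}^n$. Player $B_i$ holds an index $k_i\in[n]$, a bit $c_i$, and the prefix $x_i[1,k_i-1]$. The answer is $0$ if $c_i=x_i[k_i]$ for all $i$, and $1$ otherwise.*

In a *one-pass protocol of size $s$*, messages of $s$ bits travel as follows, after which $A_1$ outputs the answer.

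**Round 1:** $A_1\to B_1\to A_2\to B_2\to\cdots\to A_m\to B_m$.

**Round 2:** $B_m\to A_m\to A_{m-1}\to\cdots\to A_1$.

Each message, and the output, is a function of the player's input, the public coins $R$, and the message the player has just received. The protocol has error $\delta$ if it is wrong with probability at most $\delta$ on every instance. Allowing messages of varying length changes $s$ by at most one.

In particular, players keep no memory between the rounds. This convention is implicit in [7] (see the simulation in the proof of Lemma 3 there). It is also necessary, since otherwise $A_{i+1}$ could store $(k_i,c_i)$ and return it to $A_i$, with messages of size $O(\log n)$. The output is therefore a function
$$\mathrm{out}(\mathbf x,M,R)$$
of the strings $\mathbf x=(x_1,\dots,x_m)$, the message $M$ sent by $B_m$, and the coins.

We write $I(\mathbf x,\mathbf k)$ for the instance with strings $\mathbf x$, indices $\mathbf k$, and $c_j=x_j[k_j]$ for all $j$. Its answer is $0$. Flipping $c_i$ gives an instance $I_i(\mathbf x,\mathbf k)$ whose answer is $1$.

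### 3.1 Decoys

Fix a one-pass protocol $P$ of size $s$ and error $\delta$. Draw the following independently:

- uniform strings $\mathbf X\in(\{0,1\}^n)^m$;
- uniform indices $\mathbf K\in[n]^m$;
- the coins $R$;
- a uniformly random ordering $\pi$ of $\{0,1\}^n$.

Run $P$ on $I(\mathbf X,\mathbf K)$, and let $M$ be the message of $B_m$.

Let $\mu_i(y)$ be the message that $A_i$ would send in Round 1 of this run if her string were $y$. The function $\mu_i$ is determined by $R$ and the pairs $(X_j,K_j)$ with $j<i$.

For $k\in[n]$, partition $\{0,1\}^n$ into *$k$-cells* according to the value of $(\mu_i(y),\,y[1,k-1])$. The *decoy* $Y_{i,k}$ is the first string, in the order $\pi$, of the $k$-cell containing $X_i$. Let $\mathbf X^{i,k}$ be $\mathbf X$ with $X_i$ replaced by $Y_{i,k}$, and define the *test*
$$T_{i,k}=\mathrm{out}(\mathbf X^{i,k},M,R).$$
Note that $T_{i,k}$ can be computed from $M$, $(\mathbf X,R,\pi)$ and $K_1,\dots,K_{i-1}$.

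**Fact 1.** *Given any value of $\mathbf K$, the pair $(\mathbf X^{i,k},R)$ has the same distribution as $(\mathbf X,R)$.*

*Proof.* Fix $\mathbf K$, $R$ and all $X_j$ with $j\ne i$. This fixes the partition into $k$-cells. The string $X_i$ is uniform, and $Y_{i,k}$ is uniform in the cell of $X_i$. Hence $Y_{i,k}$ is uniform. $\square$

**Fact 2.** *If $k>K_i$, then $T_{i,k}$ is the output of $P$ on $I(\mathbf X^{i,k},\mathbf K)$ with coins $R$. If $k=K_i$ and $Y_{i,k}[k]\ne X_i[k]$, then it is the output of $P$ on $I_i(\mathbf X^{i,k},\mathbf K)$ with coins $R$.*

*Proof.* In both cases the stated instance differs from $I(\mathbf X,\mathbf K)$ only in the input of $A_i$. Since $\mu_i(Y_{i,k})=\mu_i(X_i)$, she sends the same message in Round 1. So $B_m$ still sends $M$. $\square$

We first apply Lemma 1 to the bits of $X_i$, to show that a decoy often differs from $X_i$ at its first free position.

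**Lemma 2.** $\Pr\big(Y_{i,K_i}[K_i]\ne X_i[K_i]\big)\ \ge\ \dfrac25-\dfrac sn$.

*Proof.* Take $Z=X_i$, $W=\mu_i(X_i)$ and $V=(\mu_i,\pi)$. The decoy $Y_{i,k}$ is determined by $W$, $V$ and $X_i[1,k-1]$, so we may use $Y_{i,k}[k]$ as the guess for $X_i[k]$. Lemma 1 with $r=2$ and $t=n$ gives
$$\frac1n\sum_{k=1}^n\Pr\big(Y_{i,k}[k]=X_i[k]\big)\ \le\ \frac sn+\log\frac32\ \le\ \frac sn+\frac35 .$$
The index $K_i$ is uniform and independent of $(X_i,\mu_i,\pi)$. The left side therefore equals $\Pr(Y_{i,K_i}[K_i]=X_i[K_i])$. $\square$

Thus the test often returns $1$ at the true index, and it rarely does so at a later one.

**Lemma 3.** *For every $i\in[m]$:*

1. $\Pr(T_{i,K_i}=1)\ge \frac25-\frac sn-\delta$;
2. $\Pr(k>K_i\text{ and }T_{i,k}=1)\le\delta$ *for every $k\in[n]$.*

*Proof.* By Fact 1, given $\mathbf K$, each of the instances $I(\mathbf X^{i,k},\mathbf K)$ and $I_i(\mathbf X^{i,k},\mathbf K)$ is independent of $R$. So $P$ errs on each with probability at most $\delta$. Part 2 now follows from the first case of Fact 2. By the second case, $T_{i,K_i}=1$ whenever the event of Lemma 2 occurs and $P$ is correct on $I_i(\mathbf X^{i,K_i},\mathbf K)$. This gives part 1. $\square$

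### 3.2 Guessing the indices

We now apply Lemma 1 to the indices, and conclude.

**Theorem 1.** *Every one-pass public-coin protocol for $\mathrm{Ascension}(m)$ of size $s$ and error $\delta$ satisfies*
$$\frac sn+\frac{s}{m\log n}\ \ge\ \frac25-n\delta-\frac1{\log n}.$$
*In particular, if $m=n/\log n$ (rounded either way) and $\delta\le1/(42n^2)$, then $s\ge(\frac15-o(1))\,n$.*

*Proof.* Guess that $K_i$ is the largest $k$ with $T_{i,k}=1$, or $1$ if there is none. By Lemma 3 and a union bound over $k=2,\dots,n$, this guess is correct with probability at least $\frac25-\frac sn-n\delta$.

The guess depends only on $M$, $(\mathbf X,R,\pi)$ and $K_1,\dots,K_{i-1}$. Lemma 1 with $Z=\mathbf K$, $W=M$, $V=(\mathbf X,R,\pi)$, $r=n$ and $t=m$ therefore gives
$$\Big(\frac25-\frac sn-n\delta\Big)\log n\ \le\ \frac sm+1 .$$
Divide by $\log n$ and rearrange. $\square$

For completeness we include the reduction of [7] to the streaming problem. We take $N$ to be even, since $\mathrm{Dyck}(2)$ has no words of odd length.

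**Corollary 1.** *A one-pass randomized algorithm for $\mathrm{Dyck}(2)$ on words of length $N$, with two-sided error $O(1/(N\log N))$, needs space $\Omega(\sqrt{N\log N})$.*

*Proof.* Let $n=\lceil\sqrt{N\log N}\,\rceil$ and $m=\lfloor N/(4n)\rfloor$. Identify the bits $0,1$ with $a,b$. For $z\in\{a,b\}^*$, let $\bar z$ be $z$ reversed, with every letter barred. Given an instance of $\mathrm{Ascension}(m)$, set
$$u_i=x_i[n]\cdots x_i[1],\qquad z_i=c_i\,x_i[k_i-1]\cdots x_i[1],\qquad v_i=\bar z_i\,z_i\,(a\bar a)^{n-k_i},$$
and consider the word of length $N$
$$w=(a\bar a)^{N/2-2mn}\ u_1v_1\cdots u_mv_m\ \bar u_m\cdots\bar u_1 .$$
If $c_i=x_i[k_i]$, then $z_i$ is a suffix of $u_i$, and $v_i$ leaves the stack as it found it. Otherwise $\bar c_i$ meets a letter of the wrong type. So $w\in\mathrm{Dyck}(2)$ exactly when the answer is $0$.

Player $A_i$ knows $u_i$, player $B_i$ knows $v_i$, and the positions of these words in $w$ are fixed. The players run the algorithm on $w$, with $A_1$ supplying the padding. They draw its random bits from $R$ and pass on its memory as their message. This is a one-pass protocol whose size is the space $s$ of the algorithm and whose error $\delta$ is the same.

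Both $n$ and $m\log n$ are $\Theta(\sqrt{N\log N})$, and $n\delta=o(1)$. Theorem 1 gives $s=\Omega(\sqrt{N\log N})$. $\square$

## 4 Constant error

Small error was needed only for the union bound in the proof of Theorem 1. To avoid it, we average each test over $\pi$ and use the fact that the cells are nested. The covering argument below is the usual proof of Doob's maximal inequality [4] in this setting.

**Theorem 2.** *Every one-pass public-coin protocol for $\mathrm{Ascension}(m)$ of size $s$ and error $\delta$ satisfies*
$$\frac sn+\frac{s}{m\log n}\ \ge\ \frac15-6\delta-\frac1{\log n}.$$

*Proof.* Let $e_{i,k}\in[0,1]$ be the average of $T_{i,k}$ over $\pi$. It is determined by $M$, $(\mathbf X,R)$ and $K_1,\dots,K_{i-1}$. Guess that $K_i$ is the largest $k$ with $e_{i,k}\ge\frac15$, or $1$ if there is none. By part 1 of Lemma 3,
$$\Pr\big(e_{i,K_i}\ge\tfrac15\big)\ \ge\ \mathbb E\,e_{i,K_i}-\frac15\ \ge\ \frac15-\frac sn-\delta .$$

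Next we bound the probability that $e_{i,k}\ge\frac15$ for some $k>K_i$. Fix $\mathbf K$, $R$ and all $X_j$ with $j\ne i$. Let $F$ be the set of values of $X_i$ for which $P$ errs on $I(\mathbf X,\mathbf K)$. By Fact 2, for $k>K_i$, the number $e_{i,k}$ is the density of $F$ in the $k$-cell containing $X_i$.

Call a $k$-cell with $k>K_i$ *heavy* if $F$ has density at least $\frac15$ in it. Any two cells are nested or disjoint, so the maximal heavy cells are disjoint. Together they contain at most $5|F|$ strings. Hence $X_i$ lies in a heavy cell with probability at most $5|F|/2^n$. Averaged over the variables we fixed, this is at most $5\delta$.

The guess is therefore correct with probability at least $\frac15-\frac sn-6\delta$. Apply Lemma 1 as in the proof of Theorem 1. $\square$

**Corollary 2.** *Fix any error $\delta<1/2$. For large $n$, one-pass protocols for $\mathrm{Ascension}(m)$ need size $\Omega(\min\{n,\,m\log n\})$. One-pass algorithms for $\mathrm{Dyck}(2)$ on words of even length $N$ need space $\Omega(\sqrt{N\log N})$.*

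*Proof.* Run a constant number of independent copies in parallel and take the majority. This reduces the error to $1/100$ and multiplies the size by a constant. Theorem 2 then gives the first claim, and the reduction in the proof of Corollary 1 gives the second. $\square$

Both bounds are tight. For $\mathrm{Ascension}(m)$, the players can forward either the current string $x_i$ or the list of all pairs $(k_i,c_i)$, along with a bit recording any mismatch. For $\mathrm{Dyck}(2)$, the matching algorithm is in the conference version of [7].
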